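\documentclass[aps,twocolumn,amsfonts,amssymb,amsmath]{revtex4}
\usepackage{amsmath, amsthm, amssymb}
\def\ket #1{\vert #1\rangle}
\def\bra #1{\langle #1\vert}
\def\braket #1#2{\langle #1\vert #2\rangle}
\def\ketbra #1#2{\ket{#1}\!\bra{#2}}
\def\abs #1{\lvert #1\rvert}
\def\norm #1{\lVert #1\rVert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Magic states distillation above the faces of the stabilizer octahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which single-qubit mixed states, added to stabilizer operations, give universal quantum computation? The threshold is known to be tight at the edges of the octahedron of stabilizer states, in the $H$ direction. Above the faces, in the $T$ direction, there is a gap, which we narrow from both sides.

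We show that a state on the $T$ axis whose Bloch coordinates sum to $1+\epsilon$ cannot be improved by any postselected stabilizer protocol on at most $1/(18\epsilon)$ copies. The best earlier bound on the number of copies was logarithmic in $1/\epsilon$. We also enlarge, in closed form, the region known to be universal. It now extends past Bravyi and Kitaev's threshold plane at every point off the $T$ axis. We do not determine the exact threshold on the axis.
\end{abstract}

\maketitle

\section{Introduction}

In magic states distillation~\cite{BK}, we have perfect stabilizer operations and a supply of a single-qubit state
$$
\rho(x,y,z)=\tfrac12(I+xX+yY+zZ) \enspace .
$$
The stabilizer operations are Clifford unitaries, preparation and measurement of Pauli eigenstates, and discarding qubits, all under adaptive classical control. We call $\rho$ \emph{universal} if these resources suffice for quantum computation. Write $s(\rho)=\abs x+\abs y+\abs z$. The states with $s(\rho)\le1$ form the octahedron $O$ of mixtures of Pauli eigenstates, and computations using them can be simulated classically.

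Bravyi and Kitaev~\cite{BK} used the five-qubit code to show that $\rho$ is universal if
\begin{equation}\label{e:plane}
s(\rho)>3/\sqrt7\approx1.1339 \enspace .
\end{equation}
Reichardt~\cite{R04} showed that $\abs x+\abs z>1$ also suffices. This is tight along the edges of $O$, and he asked whether the threshold is tight above the faces as well. He later~\cite{R06} relaxed the condition to
\begin{equation}\label{e:cones}
\abs z+\sqrt{x^2+y^2}>1 \enspace ,
\end{equation}
up to permuting the coordinates. He also found numerically that rotating two inputs of the five-qubit code gains up to about $1\%$ over~\eqref{e:plane} in the cross-section $x=y<z$. Off-axis inputs to the unrotated code are studied numerically in~\cite{JYHL,Rall}. On the $T$ axis $x=y=z$, studies of larger codes~\cite{KP,ZJS} have not beaten~\eqref{e:plane}.

Less is known in the other direction. Undistillable non-stabilizer states exist on three or more qubits~\cite{KEK}, but that construction gives only $O$ for one qubit. Let $Q(\rho)$ be the convex hull of $O$ and the Clifford images of $\rho$. It can be prepared from one copy of $\rho$, so we say that a protocol \emph{improves} $\rho$ if its output lies outside $Q(\rho)$. Campbell and Browne~\cite{CB} proved that for each $n$, states sufficiently close to an interior point of a face are not improved by any protocol on $n$ copies. Sethi~\cite{Sethi} recently made this quantitative. On the $T$ axis his bound covers $s(\rho)-1$ up to about $8\cdot144^{-n}$.

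We replace this exponentially thin layer by one of thickness proportional to $1/n$. The inputs need not be identical, a case raised in~\cite{CB}.

\begin{theorem}\label{t:window}
Let $\rho_1,\dots,\rho_n$ be single-qubit states with $1\le s(\rho_j)\le1+\epsilon$, all of whose Bloch coordinates have absolute value at least $m>0$. Suppose that
$$
n\epsilon\le m^2/2 \enspace .
$$
Then every single-qubit state obtainable from $\rho_1\otimes\cdots\otimes\rho_n$ by stabilizer operations and postselection is a mixture of Pauli eigenstates and Clifford images of the $\rho_j$.
\end{theorem}

No assumption is made on the code or on the acceptance probability. The dependence on $m$ cannot be better than quadratic (Appendix~\ref{s:examples}).

\begin{corollary}\label{t:axis}
Let $\rho=\rho(x,x,x)$ with $1<3x\le1+\frac1{18n}$. No protocol on $n$ copies improves $\rho$. Neither does any scheme, with any number of rounds, built from protocols with at most $n$ input qubits and one output qubit. The error threshold of such a scheme for distilling $\ket T$ is therefore at most
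$$
\frac12\Big(1-\frac1{\sqrt3}\Big)-\frac1{36\sqrt3\,n} \enspace .
$$
\end{corollary}

For $n=5$, the layer has thickness $1/90$, compared with about $10^{-10}$ in~\cite{Sethi}.

Our second result adds to the universal states. Let $\omega=e^{2\pi i/3}$, and set
\begin{gather*}
s=x+y+z\,,\qquad \zeta=x+\omega y+\omega^2z\,,\\
G=\tfrac12\big(3\sqrt3\,\abs{\im\zeta^3}-\re\zeta^3\big) \enspace .
\end{gather*}
The coordinate $\zeta$ vanishes exactly on the $T$ axis.

\begin{theorem}\label{t:region}
The state $\rho(x,y,z)$ is universal if
\begin{multline}\label{e:region}
30s^3-2s^5+2(3+s^2)G+3s\abs\zeta^4\\
>\tfrac3{\sqrt7}\big(27+5s^4+4sG-3\abs\zeta^4\big) \enspace .
\end{multline}
\end{theorem}

\begin{corollary}\label{t:plane}
Every state with $s(\rho)=3/\sqrt7$, except possibly the eight with $\abs x=\abs y=\abs z$, has a neighborhood consisting of universal states.
\end{corollary}

For example, $\rho(0.16,0.375,0.59)$ satisfies~\eqref{e:region}, but neither~\eqref{e:plane} nor any permutation of~\eqref{e:cones}. The gain over~\eqref{e:plane} there is $0.8\%$. This is comparable to the numerical gain in~\cite{R06}, but it occurs away from the planes where two coordinates are equal.

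We prove Theorem~\ref{t:window} and Corollary~\ref{t:axis} in Section~\ref{s:general}, and the other two statements in Section~\ref{s:five}.

\section{General $[[n,1]]$ codes}\label{s:general}

Campbell and Browne expand a state on a face into product stabilizer states. They find two terms, differing in two positions, that a nontrivial code sends to orthogonal outputs. These push the output into the interior of $O$, and continuity finishes their proof. However, the output can be exponentially close to the face (Appendix~\ref{s:examples}), so a lower bound on that distance is not enough.

We keep their orthogonal pairs, but make the comparison term by term. Each term that could push the output out of $O$ is charged to a nearby term that pulls it in, and we bound the total charge on each term. The use of pairs of pivotal inputs follows Barber\`a's proof of Arrow's theorem~\cite{Barbera} and its quantitative version by Mossel~\cite{Mossel}.

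\subsection{Stabilizer maps}

Fix all random choices and measurement outcomes of a protocol, and measure any discarded qubits. What remains is an operator $K$ from $n$ qubits to one, composed of Clifford unitaries, $\ket0$ and $\bra0$. The vector $\sum_v\ket v\otimes K\ket v$ is then a multiple of a stabilizer state, and we call any such $K$ a \emph{stabilizer map}. The protocol's output is proportional to a sum of terms $K(\bigotimes_j\rho_j)K^\dagger$. By convexity it suffices to treat a single $K$ (compare~\cite{R06,CB2}).

We call $X,Y,Z$ the \emph{colors}. To give an input the color $c$ is to feed it the $+1$ eigenstate $\ket c$. This leaves a stabilizer map on the other inputs.

The \emph{core} of a nonzero stabilizer map is the smallest set $R$ of inputs for which $K=K_R\otimes\bra\phi$, where $\ket\phi$ is a vector on the inputs outside $R$. Appendix~\ref{s:maps} derives the following facts from the graph-state normal form. Here $\norm\cdot_2$ is the Hilbert--Schmidt norm.

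\begin{lemma}\label{t:core}
The core is well defined, and:
\begin{enumerate}
\item If $R=\emptyset$, then $K_R$ is a multiple of a Pauli eigenstate. If $\abs R=1$, it is a multiple of a Clifford unitary. If $\abs R=2$, then for a scalar $\gamma$ and single-qubit Cliffords $C,C_1,C_2$,
\begin{equation}\label{e:parity}
K_R=\gamma\,C\big(\ketbra0{00}+\ketbra1{11}\big)(C_1\otimes C_2) \enspace .
\end{equation}
\item If $R\ne\emptyset$, then $\norm{K_R\ket\psi}^2\le\frac12\norm{K_R}_2^2$ for every unit vector $\ket\psi$.
\item If $\abs R\ge3$, then some input in $R$ can be given a color so that the core loses only that input and $\norm{K_R}_2^2$ is exactly halved.
\end{enumerate}
\end{lemma}

Part~1 settles $n=1$, so assume $n\ge2$.

\subsection{Expanding the input}

By absorbing Cliffords into $K$, we may assume that every $\rho_j$ has positive Bloch coordinates $r_{j,X},r_{j,Y},r_{j,Z}$. Let $\ket T$ have Bloch vector $(1,1,1)/\sqrt3$. Then
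$$
\rho_j=\sum_{a\in\{X,Y,Z,T\}}p_j(a)\ketbra aa \enspace ,
$$
where
$$
p_j(T)=\frac{s(\rho_j)-1}{\sqrt3-1}\,,\qquad p_j(c)=r_{j,c}-\frac{p_j(T)}{\sqrt3} \enspace .
$$
Set
$$
\delta=\frac\epsilon{\sqrt3-1}\,,\qquad p=m-\frac\delta{\sqrt3}\,,\qquad\theta=\frac\delta{2p} \enspace .
$$
Thus $p_j(T)\le\delta$, and $p_j(c)\ge p$ for each color $c$. The hypothesis gives $n\delta\le0.69m^2$. Since $m\le1/\sqrt3$ and $n\ge2$, we get $p\ge0.88m$, and hence
\begin{equation}\label{e:constants}
n\delta/p^2\le0.9\,,\qquad n\theta\le1/4 \enspace .
\end{equation}

A \emph{configuration} is a string $\alpha\in\{X,Y,Z,T\}^n$, and a \emph{coloring} is a configuration with no $T$. For a string $\alpha$ on any set of inputs, put $\pi(\alpha)=\prod_jp_j(\alpha_j)$. The unnormalized output is
$$
\sum_\alpha\pi(\alpha)\,K\ketbra\alpha\alpha K^\dagger \enspace ,
$$
and the term $\alpha$ has \emph{weight} $\mu(\alpha)=\pi(\alpha)\norm{K\ket\alpha}^2$. Feeding in only the colors of $\alpha$ leaves a stabilizer map $K_\alpha$ on its $T$ positions. If $K_\alpha=0$ the term vanishes. Otherwise we call the core of $K_\alpha$ the core of $\alpha$.

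We will need to replace $T$'s by colors. We have the operator inequalities
$$
\sum_cp_j(c)\ketbra cc\ge\tfrac p2(3I+X+Y+Z)\ge2p\ketbra TT \enspace .
$$
So for any vector $\ket\phi$ on a set $E$ of inputs,
\begin{equation}\label{e:replace}
\pi(T^E)\,\abs{\braket\phi{T^E}}^2\le\theta^{\abs E}\sum_e\pi(e)\,\abs{\braket\phi e}^2 \enspace ,
\end{equation}
where $e$ runs over the colorings of $E$.

\subsection{Wires}

A \emph{line} $\ell$ in direction $j$ is a set of four configurations that agree outside position $j$. Let $u(\ell)$ be its total weight. Its \emph{$T$-point} is the member with $\alpha_j=T$. We call $\ell$ a \emph{wire} if its $T$-point has core $\{j\}$.

On a wire, input $j$ passes to the output through a Clifford $C$. Therefore $\mu(\alpha)=p_j(\alpha_j)u(\ell)$ for each $\alpha\in\ell$, and the four terms add up to $u(\ell)\,C\rho_jC^\dagger$. The three points other than the $T$-point have empty core. Two distinct wires can meet only at such a point.

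Call a wire \emph{isolated} if it meets no other wire. The isolated wires contribute a nonnegative combination of Clifford images of the $\rho_j$. Let $\sigma$ be the sum of the terms that lie on no isolated wire. We will show that
\begin{equation}\label{e:goal}
\tr(W\sigma)\ge0
\end{equation}
for each of the eight operators $W=I\pm X\pm Y\pm Z$. Then $\sigma$ is a nonnegative multiple of a state in $O$, and the theorem follows.

Fix $W$. Its expectation is at least $1-\sqrt3$ in every state. On the two eigenstates of any one Pauli operator, its expectations are $0$ and $2$.

For a coloring $b$, let $P(b)$ be the set of directions of the wires through $b$. These are the pivotal inputs at $b$. Call $b$ \emph{bad} if $\abs{P(b)}\ge2$ and $W$ has expectation $2$ in the normalized state $K\ket b$. Define the total weights
\begin{itemize}
\item $B$ of the bad colorings,
\item $A_1$ of the $T$-points of non-isolated wires,
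\item $A_2$ of the configurations with core size at least two.
\end{itemize}
Every bad coloring lies on two wires, so it is a term of $\sigma$. Every term of $\sigma$ not counted in $A_1$ or $A_2$ is a nonnegative multiple of a Pauli eigenstate. Hence
\begin{equation}\label{e:balance}
\tr(W\sigma)\ge2B-(\sqrt3-1)(A_1+A_2) \enspace .
\end{equation}

\subsection{Charging to bad colorings}

\begin{lemma}\label{t:cell}
Color all inputs except $j$ and $k$, and suppose that the remaining map $M$ has core $\{j,k\}$. Then there are colors $a_j,a_k$ with the following properties.
\begin{enumerate}
\item A coloring $b$ that completes the given one has $j\in P(b)$ if and only if $b_k\ne a_k$. It has $k\in P(b)$ if and only if $b_j\ne a_j$.
\item The four completions with $b_j\ne a_j$ and $b_k\ne a_k$, which we call a \emph{cell}, all have $\norm{K\ket b}^2=\frac14\norm M_2^2$.
\item The cell contains a bad coloring.
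\end{enumerate}
\end{lemma}

\begin{proof}
Write $M$ as in~\eqref{e:parity}. The Clifford $C_1$ sends the three colors to eigenstates of three different Paulis. Let $a_j$ be the color sent to $\ket0$ or $\ket1$. Up to phase, the other two go to $(\ket0+e^{i\varphi}\ket1)/\sqrt2$, with $\varphi=\varphi_1$ and $\varphi=\varphi_1+\pi/2$ for some multiple $\varphi_1$ of $\pi/2$. Define $a_k$ and $\varphi_2$ in the same way from $C_2$.

Giving one input its color $a_j$ or $a_k$ leaves a map of rank one on the other input. Either of the other colors leaves a nonzero multiple of a unitary. This is part~1.

On the cell, the outputs are, up to phase, $\frac\gamma2C(\ket0+e^{i\varphi}\ket1)$, where $\varphi$ is the sum of the two angles. Since $\norm M_2^2=2\abs\gamma^2$, part~2 follows. The values $\varphi_1+\varphi_2$ and $\varphi_1+\varphi_2+\pi$ both occur, and they give the two eigenstates of one Pauli. On one of these, $W$ has expectation $2$.
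\end{proof}

A bad coloring can lie in order $n^2$ cells, so charging to arbitrary cells would cost a factor $n^2$. In the next proof we choose the cell so that one position determines the other.

\begin{lemma}\label{t:A1}
$A_1\le(n\delta/p^2)\,e^{n\theta}B$.
\end{lemma}

\begin{proof}
Call a line in direction $j$ \emph{plain} if it has no $T$ outside position $j$. We first show that the total weight $U$ of the non-isolated plain wires satisfies
\begin{equation}\label{e:U}
U\le nB/p^2 \enspace .
\end{equation}

Let $\ell$ be such a wire, in direction $j$. Let $L$ be the set of $k\ne j$ that belong to $P(b)$ for some coloring $b\in\ell$. It is nonempty because $\ell$ is not isolated. Choose $k$ to be the \emph{first element of $L$ after $j$ in the cyclic order} on $\{1,\dots,n\}$.

Keep the colors of $\ell$ outside $\{j,k\}$. In the resulting two-input map, each input passes unitarily to the output for a suitable color of the other. So the core is $\{j,k\}$, and Lemma~\ref{t:cell} gives a cell containing a bad coloring $b^*$.

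Let $b$ be the coloring on $\ell$ with $b_j=b^*_j$. Then $b_j\ne a_j$, and $b_k\ne a_k$ because $\ell$ is a wire. Thus $b$ lies in the cell, $j,k\in P(b)$, and $b$ differs from $b^*$ at most at position $k$. Charge $\ell$ to the triple $(b^*,k,b_k)$.

This triple determines $b$. Since $P(b)\setminus\{j\}\subseteq L$, no element of $P(b)$ lies strictly between $j$ and $k$ in the cyclic order. Hence $j$ is the cyclic predecessor of $k$ in $P(b)$, and the triple determines $\ell$. By part~2 of Lemma~\ref{t:cell},
$$
u(\ell)=\frac{\mu(b)}{p_j(b_j)}=\frac{\mu(b^*)\,p_k(b_k)}{p_j(b^*_j)\,p_k(b^*_k)}\le\frac{\mu(b^*)\,p_k(b_k)}{p^2} \enspace .
$$
Summing over all triples proves~\eqref{e:U}.

Now let $\ell$ be any non-isolated wire in direction $j$, and let $E$ be its set of $T$ positions other than $j$. The map at its $T$-point is $\gamma C\otimes\bra\phi$, with $\ket\phi$ a vector on $E$. It meets a wire $\ell'$ in a direction $k\ne j$, at a point $\alpha$ whose $T$ positions are exactly $E$. The map for $\ell'$ has the form $\gamma'C'\otimes\bra{\phi'}$. Computing $K_\alpha$ along both wires gives
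$$
\gamma C\ketbra{\alpha_j}\phi=\gamma'C'\ketbra{\alpha_k}{\phi'} \enspace ,
$$
so $\ket{\phi'}$ is proportional to $\ket\phi$.

Replace the $T$'s on $E$ by a coloring $e$, obtaining lines $\ell_e$ and $\ell'_e$. If $\braket\phi e\ne0$, these are intersecting plain wires. Otherwise $u(\ell_e)=0$. By~\eqref{e:replace},
$$
u(\ell)\le\theta^{\abs E}\sum_eu(\ell_e) \enspace .
$$
For fixed $E$, the line $\ell_e$ determines $\ell$ and $e$. So the non-isolated wires have total weight at most $\sum_E\theta^{\abs E}U\le e^{n\theta}U$. The $T$-point of a wire carries at most a fraction $\delta$ of its weight.
\end{proof}

\begin{lemma}\label{t:A2}
$A_2\le\frac12\big(e^{4n\theta}-1-4n\theta\big)e^{n\theta}B$.
\end{lemma}

\begin{proof}
Let $\alpha$ have core $R$ with $\abs R\ge2$. Let $E$ be the set of its other $T$ positions, so that $K_\alpha=K_R\otimes\bra\phi$ with $\ket\phi$ on $E$.

Apply part~3 of Lemma~\ref{t:core} until the core has two elements, and color these as in part~3 of Lemma~\ref{t:cell}. This gives a coloring $f$ of $R$ with
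$$
\norm{K_R\ket f}^2=2^{-\abs R}\norm{K_R}_2^2 \enspace .
$$
Let $b^e$ be obtained from $\alpha$ by putting $f$ on $R$ and a coloring $e$ on $E$. The choice of $e$ only multiplies $K_R$ by the scalar $\braket\phi e$. Hence the same $f$ works for every $e$, and $b^e$ is bad whenever its weight is nonzero.

Part~2 of Lemma~\ref{t:core} gives
$$
\norm{K_R\ket{T^R}}^2\le2^{\abs R-1}\norm{K_R\ket f}^2 \enspace ,
$$
and $\pi(T^R)\le(\delta/p)^{\abs R}\pi(f)$. Together with~\eqref{e:replace}, these imply
$$
\mu(\alpha)\le\tfrac12(4\theta)^{\abs R}\,\theta^{\abs E}\sum_e\mu(b^e) \enspace .
$$
For fixed $R$ and $E$, the coloring $b^e$ determines $\alpha$ and $e$. Summing over $R$ and $E$,
$$
A_2\le\tfrac12B\sum_{r\ge2}\binom nr(4\theta)^r(1+\theta)^{n-r} \enspace .
$$
Finally use $\binom nr\le n^r/r!$ and $(1+\theta)^{n-r}\le e^{n\theta}$.
\end{proof}

By~\eqref{e:constants} and Lemmas~\ref{t:A1} and~\ref{t:A2},
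$$
A_1+A_2\le e^{1/4}\big(0.9+\tfrac12(e-2)\big)B\le2B \enspace .
$$
Substituting into~\eqref{e:balance} gives~\eqref{e:goal}. This proves Theorem~\ref{t:window}.

For Corollary~\ref{t:axis}, take $m=1/3$. Suppose that all inputs to a round lie in $Q(\rho)$. Expanding them into Pauli eigenstates and Clifford images of $\rho$ writes the round as a mixture of protocols on at most $n$ copies of $\rho$. Its output is therefore in $Q(\rho)$ too, and induction covers all rounds. No state in $Q(\rho)$ has greater fidelity with $\ket T$ than $\rho$ does. The error probability of $\rho$ is $\frac12(1-\sqrt3\,x)$, which gives the stated bound.

\section{Five-qubit $[[5,1,3]]$ code}\label{s:five}

Take five copies of $\rho$. On the first, apply one of the two Cliffords that cyclically permute $X,Y,Z$. Then decode the five-qubit code, accepting only the trivial syndrome. Rotating inputs in this way is an idea from~\cite{R06}, where the version with one rotated input was among those tested at two states. We compute its effect on all states.

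The nonidentity stabilizers are the cyclic shifts of
$$
XZZXI\,,\qquad YXXYI\,,\qquad ZYYZI \enspace .
$$
The logical operators are $X^{\otimes5}$, $Y^{\otimes5}$ and $Z^{\otimes5}$. Multiplying $X^{\otimes5}$ by the three stabilizers above gives $-IYYIX$, $-ZIIZX$ and $YZZYX$.

First consider five identical inputs. The acceptance probability is $D/16$, and the output has Bloch vector $(N_X,N_Y,N_Z)/D$, where
\begin{align*}
D&=1+5(x^2y^2+y^2z^2+z^2x^2) \enspace ,\\
N_X&=x^5-5x(y^2+z^2)+5xy^2z^2 \enspace ,
\end{align*}
and $N_Y,N_Z$ follow by cycling $x,y,z$. Put $N=-(N_X+N_Y+N_Z)$. The output $\rho'$ satisfies $s(\rho')\ge N/D$.

In terms of $e_2=xy+yz+zx$ and $e_3=xyz$,
\begin{align*}
D&=1+5(e_2^2-2se_3) \enspace ,\\
N&=5(se_2-3e_3)-s^5+5s^3e_2-5se_2^2-5s^2e_3 \enspace .
\end{align*}
Substitute $3e_2=s^2-\abs\zeta^2$ and $27e_3=s^3-3s\abs\zeta^2+2\re\zeta^3$ to get
\begin{align*}
27D&=27+5s^4-20s\re\zeta^3+15\abs\zeta^4 \enspace ,\\
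27N&=30s^3-2s^5-10(3+s^2)\re\zeta^3-15s\abs\zeta^4 \enspace .
\end{align*}

For general product inputs, $D$ and $N$ are affine in each of the five Bloch vectors and invariant under cyclic shifts. Any such function $f$, with $F(r)=f(r,r,r,r,r)$, satisfies
$$
f(r',r,r,r,r)=F(r)+\tfrac15\nabla F(r)\cdot(r'-r) \enspace .
$$
The rotation fixes $s$ and sends $\zeta$ to $\omega^{\pm1}\zeta$. It therefore multiplies the monomial $\zeta^a\bar\zeta^b$ in $F$ by
$$
1+\tfrac15\big(a(\omega^{\pm1}-1)+b(\omega^{\mp1}-1)\big) \enspace .
$$
For $\abs\zeta^4$ this factor is $-\frac15$. For $\zeta^3$ it is $\frac1{10}(1\pm3\sqrt3\,i)$, so $-5\re\zeta^3$ becomes $\frac12(\pm3\sqrt3\im\zeta^3-\re\zeta^3)$. We choose the rotation that makes this equal to $G$. Then
\begin{align*}
27D&=27+5s^4+4sG-3\abs\zeta^4 \enspace ,\\
27N&=30s^3-2s^5+2(3+s^2)G+3s\abs\zeta^4 \enspace .
\end{align*}
Condition~\eqref{e:region} says that $N>\frac3{\sqrt7}D$. This forces $D>0$, since $D\geq 0$ and $N$ vanishes when $D$ does. The output then satisfies~\eqref{e:plane}, which proves Theorem~\ref{t:region}.

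For Corollary~\ref{t:plane}, move $\rho$ into the positive octant by a Clifford. At $s=3/\sqrt7$, the left side of~\eqref{e:region} minus the right side is
$$
\tfrac{24}7G+\tfrac{18}{\sqrt7}\abs\zeta^4 \enspace .
$$
This is positive if $\zeta\ne0$ and $\re\zeta^3\le0$. If $\re\zeta^3>0$, first rotate each copy independently with probability $1/2$. That replaces $\zeta$ by $\frac12(1+\omega)\zeta$, and hence $\zeta^3$ by $-\zeta^3/8$, so the first case applies. The inequality is strict, so the same procedure works for nearby states.

For the example $\rho(0.16,0.375,0.59)$, put $h=0.215$. Then $s=9/8$, $\abs\zeta^2=3h^2$ and $G=\frac{27}2h^3$. We obtain $27N>40.3203$ and $27D<35.5551$, so $N/D>1.134>3/\sqrt7$. The largest of the three expressions in~\eqref{e:cones} is less than $0.998$.

\section{Conclusion}

Two copies are enough to improve some states arbitrarily close to an edge of the octahedron~\cite{R06}. Near the center of a face, we have shown that the number of copies must grow at least as $1/\epsilon$. We have also shown that the five-qubit threshold plane can be optimal only on the $T$ axis itself.

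The question posed in~\cite{R04} is not settled. We have neither lowered the threshold $3/\sqrt7$ on the axis, nor found a single-qubit state outside $O$ that resists protocols of every size. The main obstacle to removing $n$ from Theorem~\ref{t:window} is Lemma~\ref{t:A2}. It treats every configuration with a large core as if its output were the worst possible, and such configurations can dominate once $n\epsilon$ is large. Do their outputs cancel, for every code, when $\epsilon$ is a small constant?

\begin{thebibliography}{99}
\bibitem{BK} S.~Bravyi and A.~Kitaev, Universal quantum computation with ideal Clifford gates and noisy ancillas, Phys. Rev. A \textbf{71}, 022316 (2005).
\bibitem{R04} B.~W. Reichardt, Improved magic states distillation for quantum universality, arXiv:quant-ph/0411036.
\bibitem{R06} B.~W. Reichardt, Quantum universality by state distillation, arXiv:quant-ph/0608085.
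\bibitem{JYHL} T.~Jochym-O'Connor, Y.~Yu, B.~Helou and R.~Laflamme, The robustness of magic state distillation against errors in Clifford gates, arXiv:1205.6715.
\bibitem{Rall} P.~Rall, Fractal properties of magic state distillation, arXiv:1708.09256.
\bibitem{KP} A.~R. Kalra and S.~Prakash, Invariant theory, magic state distillation, and bounds on classical codes, arXiv:2501.10163.
\bibitem{ZJS} M.~Zurel, S.~Jana and N.~de~Silva, High-threshold magic state distillation with quantum quadratic residue codes, arXiv:2603.18560.
\bibitem{KEK} J.~Kitzinger, J.~Eisert and R.~Kunjwal, Bound magic in multi-qubit systems, arXiv:2611.34872.
\bibitem{CB} E.~T. Campbell and D.~E. Browne, Bound states for magic state distillation in fault-tolerant quantum computation, Phys. Rev. Lett. \textbf{104}, 030503 (2010).
\bibitem{Sethi} A.~Sethi, Lower bound for region of non-distillable magic states, arXiv:2610.37807.
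\bibitem{Barbera} S.~Barber\`a, Pivotal voters: a new proof of Arrow's theorem, Economics Letters \textbf{6}, 13 (1980).
\bibitem{Mossel} E.~Mossel, A quantitative Arrow theorem, Probab. Theory Relat. Fields \textbf{154}, 49 (2012).
\bibitem{CB2} E.~T. Campbell and D.~E. Browne, On the structure of protocols for magic state distillation, arXiv:0908.0838.
\bibitem{VDD} M.~Van~den~Nest, J.~Dehaene and B.~De~Moor, Graphical description of the action of local Clifford transformations on graph states, Phys. Rev. A \textbf{69}, 022316 (2004).
\bibitem{HEB} M.~Hein, J.~Eisert and H.~J. Briegel, Multiparty entanglement in graph states, Phys. Rev. A \textbf{69}, 062311 (2004).
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{t:core}}\label{s:maps}

Every stabilizer state is equivalent under single-qubit Cliffords to a graph state~\cite{VDD}. We use three standard properties of graph states~\cite{HEB}.
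\begin{itemize}
\item The state factors across a cut if and only if no edge crosses the cut.
\item A vertex that has a neighbor has a maximally mixed reduced state.
\item Measuring $Z$ on a vertex deletes it from the graph, up to Paulis on the other vertices.
\end{itemize}
Apply these to $\sum_v\ket v\otimes K\ket v$. By the first property, the core exists and consists of the inputs in the connected component of the output vertex.

Up to single-qubit Cliffords, the connected graph states on one, two and three vertices are $\ket+$, the Bell state and the GHZ state. This gives part~1.

If $R\ne\emptyset$, the output vertex is maximally mixed. Hence $K_RK_R^\dagger=\frac12\norm{K_R}_2^2\,I$, which gives part~2.

For part~3, take a spanning tree of the component. It has a leaf other than the output vertex. Measuring $Z$ on this leaf leaves the rest of the component connected, and each outcome has probability $1/2$. In the original basis this is a measurement of some Pauli $c\in\{X,Y,Z\}$. One of its outcomes is the complex conjugate of $\ket c$, and projecting onto that outcome is the same as giving the input the color $c$. \qed

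\section{Two examples}\label{s:examples}

The first example shows that a nontrivial code can send a state on a face exponentially close to that face. Postselect on $Z^{\otimes n}=1$, and then on $X=1$ for every qubit but the first. The map is proportional to
$$
I\otimes\bra+^{\otimes(n-1)}+Z\otimes\bra-^{\otimes(n-1)} \enspace .
$$
For $\rho=\rho(\frac13,\frac13,\frac13)$ we have $\bra+\rho\ket+=\frac23$, $\bra-\rho\ket-=\frac13$ and $\abs{\bra+\rho\ket-}<\frac13$. The output is therefore $\rho+O(2^{-n})$.

The second example shows that $m^2$ in Theorem~\ref{t:window} cannot be replaced by a smaller power of $m$. A parity check on two copies acts as~\cite{R06}
$$
(x,y,z)\mapsto\frac{(x^2-y^2,\,2xy,\,2z)}{1+z^2} \enspace .
$$
Take $(x,y,z)=(\frac23+\epsilon-m,\,m,\,\frac13)$ with $m$ and $\epsilon$ small, so that $s(\rho)=1+\epsilon$. The output satisfies
$$
s(\rho')-1=\tfrac9{10}\big(\tfrac43\epsilon+\epsilon^2-2m^2\big) \enspace ,
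$$
which exceeds $\epsilon$ when $\epsilon\ge9m^2$. Every state in $Q(\rho)$ has $s\le1+\epsilon$, so two copies improve $\rho$ in this range.

\end{document}
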